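\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\manip}[2]{\mathsf{Manip}_{#1}\langle #2\rangle}
\newcommand{\block}[1]{\mathsf{Block}\langle #1\rangle}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lgm}{\lfloor\log_2 m\rfloor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\bl}{bl}

\title{Coalitional Manipulation of Copeland's Rule:\\
Hardness without Ties and an Additive Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coalitional manipulation under Copeland's rule, where the question is whether $k$ voters whose ballots are still unknown can make a given candidate win. The problem is known to be NP-complete when a pairwise tie is worth $\alpha\neq 1/2$ points. The standard rule, $\alpha=1/2$, was left open by Faliszewski, Hemaspaandra, and Schnoor in 2008 and again in 2010. We prove that the problem is NP-complete for every $\alpha$ and every fixed $k\geq 2$, even when the number of voters is odd and ties cannot occur. We also consider the problem of finding a smallest successful coalition. For every $\alpha\geq 1/2$, we give a polynomial-time algorithm that exceeds the optimum by at most $4\log_2 m+3$ voters, where $m$ is the number of candidates.
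\end{abstract}

\section{Introduction}

Copeland's rule holds a majority contest between every two candidates. It awards one point for a win and half a point for a tie, and it elects the candidates with the most points. The rule Copeland$^\alpha$ is defined in the same way, with $\alpha\in[0,1]$ points for a tie. In the \emph{coalitional manipulation} problem, we know the rankings of some voters, and we ask whether $k$ further voters can choose their rankings so that a candidate $p$ wins.

This question can be read in two ways. If the $k$ voters cooperate, it asks whether they can control the outcome. If their ballots have not arrived yet, it asks whether $p$ is still a \emph{possible winner}~\cite{KL05}.

For a single manipulator, the problem is solvable in polynomial time~\cite{BTT89}. For two manipulators, Faliszewski, Hemaspaandra, and Schnoor proved NP-completeness, first for all rational $\alpha\in(0,1)\setminus\{1/2\}$~\cite{FHS08} and then for $\alpha\in\{0,1\}$~\cite{FHS10}. To our knowledge, the standard value $\alpha=1/2$ has remained open since then. Their reductions use the fact that a tie changes the total number of points handed out. For $\alpha=1/2$ this total is constant, and the problem resembles a flow problem.

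Our approach resembles the work of Imber, Israel, Brill, and Kimelfeld~\cite{IIBK22} on committee elections with incomplete approval ballots. They compare a model where the unknown entries of a ballot are filled in independently with a model where these entries are coupled by a linear order. For Approval Voting, possible committees are easy to recognize in the first model and hard to recognize in the second. Their algorithms for possibility problems share one idea: exchange steps turn any successful completion into a single canonical one, so that no other completion has to be examined. Both the comparison and this idea have analogues in Copeland elections, with two ways of completing the missing ballots.
\begin{itemize}
\item In a \emph{pairwise completion}, the missing votes are chosen separately for each pair of candidates. For the standard rule, a successful completion can be found by a flow computation.
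\item In a \emph{ranked completion}, each missing vote is a linear order. This is the manipulation problem.
\end{itemize}

We first show that the coupling by linear orders makes the problem hard. Manipulation of Copeland$^\alpha$ is NP-complete for every $\alpha$ and every fixed $k\geq2$. This settles the open case, and it gives one proof for all values of $\alpha$, since no contest in our construction can end in a tie.

We then show that the two models are close. Every pairwise completion can be replaced by a canonical one that gives the same scores and is produced by rankings, at the price of $O(\log m)$ extra voters. For the standard rule, we thus find a successful coalition of size at most $\opt+4\log_2m+2$ in polynomial time. One more voter suffices for all $\alpha>1/2$. We are not aware of an earlier approximation guarantee for Copeland manipulation.

\paragraph{Overview.}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:models} defines the two models and the computational problems. We prove the hardness result in Section~\ref{sec:hard} and give the algorithm in Section~\ref{sec:approx}. Section~\ref{sec:discussion} lists the questions that remain.

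\section{Related Work}\label{sec:related}

Our results draw on three lines of research.

\paragraph{Coalitional manipulation.}
Conitzer and Walsh~\cite{CW16} survey the area. Besides the results on Copeland$^\alpha$ cited above, unweighted manipulation is NP-complete for maximin and ranked pairs~\cite{XZP09} and for Borda~\cite{BNW11,DKNW11}. The closest work to ours is that of Faliszewski et al.~\cite{FHS10}. They also treat ``irrational'' voters, whose preferences need not be transitive. These correspond to our pairwise completions, and the tractability of that model for $\alpha=1/2$ is their result. Zuckerman, Procaccia, and Rosenschein~\cite{ZPR09} studied the minimization of the coalition size and obtained an additive error of one for Borda. Approximation algorithms are also known for general scoring rules~\cite{XCP10} and for maximin~\cite{ZLR11}.

\paragraph{Possible winners.}
Xia and Conitzer~\cite{XC11} showed that the possible winner problem for Copeland is NP-complete when the votes are arbitrary partial orders. Han, Marian, and Xia~\cite{HMX24} proved hardness for an unbounded number of missing top-truncated ballots. Neither result covers manipulation, where the missing votes are unconstrained full rankings. If the unknowns are the contests themselves, possible Copeland winners can be found by flows~\cite{ABF15}. For approval ballots, the hardness of the linear model under Approval Voting goes back to Barrot et al.~\cite{BGL13}, and Imber et al.~\cite{IIBK22} extend it to a large class of Thiele rules. Our two models resemble those of the latter paper.

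\paragraph{Majority relations with few voters.}
Every tournament is the majority relation of some profile~\cite{McG53}, and $\Theta(m/\log m)$ voters are necessary and sufficient in the worst case~\cite{Ste59,EM64}. Our algorithm needs far fewer voters because it reproduces only the scores. It uses pairs of votes that cancel outside a prescribed set of contests. This device is due to McGarvey~\cite{McG53} and was developed further by Bachmeier et al.~\cite{BBG19}. Our hardness gadget rests on the standard example of Dushnik and Miller~\cite{DM41}, a partial order that is not the intersection of $k$ linear orders.

\section{Preliminaries}\label{sec:prelim}

The set of candidates is $C=\{1,\dots,m\}$, with $m\geq2$. A \emph{vote} is a linear order $\succ$ on $C$, and a \emph{profile} is a finite list of votes. For a profile $P$, the \emph{margin} $D_P(u,v)$ is the number of votes with $u\succ v$ minus the number of votes with $v\succ u$. The matrix $D_P$ is skew-symmetric, and its off-diagonal entries have the parity of the number of votes. Joining two profiles adds their matrices.

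Let $M$ be a skew-symmetric integer matrix indexed by $C$. For $u\neq v$, we say that $u$ \emph{beats} $v$ if $M(u,v)>0$, and that they \emph{tie} if $M(u,v)=0$. For a fixed rational $\alpha\in[0,1]$, the \emph{Copeland$^\alpha$ score} of a candidate is its number of wins plus $\alpha$ times its number of ties. A \emph{winner} is a candidate of maximum score. In the \emph{unique-winner} variant, the score must be strictly larger than all others. The \emph{net score} of $u$ is
\[
\net(M,u)=\sum_{v\neq u}\sgn M(u,v).
\]
The Copeland$^{1/2}$ score of $u$ equals $(m-1+\net(M,u))/2$, so the two scores order the candidates in the same way. We call $M$ a \emph{tournament matrix} if all its off-diagonal entries are $\pm1$.

We need the following classical construction.

\begin{lemma}[\cite{McG53,Deb87}]\label{lem:mcgarvey}
Let $M$ be a skew-symmetric integer matrix whose off-diagonal entries all have the same parity. A profile $P$ with $D_P=M$ can be built in time polynomial in $m$ and the largest entry of $M$.
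\end{lemma}
\begin{proof}
Start with no vote if the entries are even, and with one arbitrary vote if they are odd. For candidates $u\neq v$, let $\rho$ be any order of the other candidates and $\rho'$ its reverse. The votes $u\succ v\succ\rho$ and $\rho'\succ u\succ v$ together raise the margin of $u$ over $v$ by $2$ and leave all other pairs unchanged. Add such votes until every margin is correct.
\end{proof}

\section{Models of Completion}\label{sec:models}

An instance consists of a profile $S$ of $n$ known votes and a candidate $p$. The ballots of $k$ further voters are missing.

\paragraph{Ranked completions.}
A \emph{ranked completion of size $k$} is a profile $Q$ of $k$ votes. Its \emph{outcome} is the matrix $D_S+D_Q$.

\paragraph{Pairwise completions.}
A \emph{pairwise completion of size $k$} is a skew-symmetric matrix $X$ whose off-diagonal entries lie in $\{-k,-k+2,\dots,k\}$. Its outcome is $D_S+X$. If $Q$ is a ranked completion, then $D_Q$ is a pairwise completion of the same size with the same outcome.

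\paragraph{Computational problems.}
A completion is \emph{successful} if $p$ is a winner in its outcome. The problem $\manip{\alpha}{k}$ asks, given $S$ and $p$, whether there is a successful ranked completion of size $k$ under Copeland$^\alpha$. It belongs to NP. We write $\opt_\alpha$ for the smallest size of a successful ranked completion. We have $\opt_\alpha\leq n+1$, because $n+1$ votes that rank $p$ first make $p$ beat everyone.

The next example separates the two models and contains the obstacle used in our reduction.

\begin{example}\label{ex:standard}
Let $k=2$. Take candidates $u_1,u_2,u_3,v_1,v_2,v_3$ with $D_S(v_j,u_i)=1$ for all $i,j$. Then $u_i$ beats $v_j$ exactly when both missing votes prefer $u_i$ to $v_j$. A pairwise completion can make $v_i$ beat $u_i$ for each $i$, while $u_i$ beats $v_j$ for all $i\neq j$. A ranked completion cannot. One of its two votes would have $v_i\succ u_i$ and $v_j\succ u_j$ for some $i\neq j$, and hence it would contain the cycle $v_i\succ u_i\succ v_j\succ u_j\succ v_i$.
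\end{example}

\section{Computing Possible Winners}\label{sec:hard}

We begin with the decision problem. Table~\ref{tab:results} places the results of this section and the next one beside what was known.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
\textbf{Problem} & $0\leq\alpha<1/2$ & $\alpha=1/2$ & $1/2<\alpha\leq1$\\
\midrule
$k=1$ & P \cite{BTT89} & P \cite{BTT89} & P \cite{BTT89}\\
$k=2$ & NP-c \cite{FHS08,FHS10} & NP-c [Thm.~\ref{thm:hard}] & NP-c \cite{FHS08,FHS10}\\
Any fixed $k\geq2$, no ties & NP-c [Thm.~\ref{thm:hard}] & NP-c [Thm.~\ref{thm:hard}] & NP-c [Thm.~\ref{thm:hard}]\\
Additive error for $\opt_\alpha$ & ? & $4\lgm+2$ [Thm.~\ref{thm:approx}] & $4\lgm+3$ [Thm.~\ref{thm:approxalpha}]\\
\bottomrule
\end{tabular}
\caption{Results on the manipulation of Copeland$^\alpha$. ``NP-c'' stands for NP-complete. The last row gives the number of voters beyond the optimum that our polynomial-time algorithms may use.}
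\label{tab:results}
\end{table}

\begin{theorem}\label{thm:hard}
For every rational $\alpha\in[0,1]$ and every fixed $k\geq2$, $\manip{\alpha}{k}$ is NP-complete. This holds even if the total number $n+k$ of voters is odd, and it also holds in the unique-winner variant.
\end{theorem}

The proof has two steps. In Section~\ref{sec:blocking} we show that a problem about linear orders on a bipartite graph is hard. In Section~\ref{sec:scores} we express that problem through Copeland scores.

\subsection{Blocked Edges}\label{sec:blocking}

Let $G$ be a bipartite graph with sides $A$ and $B$, and let $Q$ be a profile over $A\cup B$. A vote \emph{blocks} an edge $uv$ with $u\in A$ and $v\in B$ if it ranks $v$ above $u$. An edge is \emph{blocked} if some vote of $Q$ blocks it. We write $\bl(z)$ for the number of blocked edges at a vertex $z$.

An instance of $\block{k}$ consists of $G$, an integer \emph{demand} $0\leq d(u)\leq\deg(u)$ for each $u\in A$, and an integer \emph{capacity} $0\leq c(v)\leq\deg(v)$ for each $v\in B$. The question is whether some profile of $k$ votes satisfies
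\begin{equation}\label{eq:block}
\bl(u)\geq d(u)\quad\text{for all }u\in A,
\qquad
\bl(v)\leq c(v)\quad\text{for all }v\in B.
\end{equation}

If the edges could be blocked independently, this would be a flow problem. However, the members of $A$ that a vote places above a given $v\in B$ form a prefix of one linear order, as in the linear model of~\cite{IIBK22}. This coupling is the source of the hardness.

\begin{lemma}\label{lem:block}
For every fixed $k\geq2$, $\block{k}$ is NP-hard.
\end{lemma}
\begin{proof}
We reduce from 3SAT, where each clause has three literals over distinct variables~\cite{GJ79}. For a literal $\ell$, let $\occ(\ell)$ be the number of clauses that contain it. For each variable $x$, create the sets
\[
A_x=\{x,\bar x\}\cup\{a_{x,2},\dots,a_{x,k}\},
\qquad
B_x=H_x\cup\{b_{x,2},\dots,b_{x,k}\},
\]
where $H_x$ consists of $\occ(x)+\occ(\bar x)$ new vertices. Note that $|A_x|=k+1$. Join every vertex of $A_x$ to every vertex of $B_x$. For each clause, create a vertex that is adjacent to its three literals. The side $A$ is the union of the sets $A_x$. The side $B$ consists of the sets $B_x$ and the set $K$ of clause vertices.

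A literal $\ell$ has demand $\occ(\ell)$, and each $a_{x,j}$ has demand $1$. Each vertex of $B_x$ has capacity $1$, and each clause vertex has capacity $2$.

Suppose first that a profile of $k$ votes satisfies~\eqref{eq:block}, and fix a variable $x$. We claim that some vertex of $A_x$ has no blocked edge to $B_x$. Otherwise, choose for every $u\in A_x$ a blocked edge $uv_u$ with $v_u\in B_x$. Since $v_u$ has capacity $1$, the vertices $v_u$ are distinct, and $uv_u$ is the only blocked edge at $v_u$. There are $k+1$ chosen edges and $k$ votes, so one vote blocks two of them, say $uv_u$ and $wv_w$. The edges $uv_w$ and $wv_u$ are not blocked. Hence this vote satisfies
\[
v_u\succ u\succ v_w\succ w\succ v_u,
\]
which is impossible. This proves the claim.

The vertex given by the claim is not one of the $a_{x,j}$, because these have demand $1$ and no neighbors outside $B_x$. It is therefore a literal. Choose one such literal for each variable and make it false. A false literal $\ell$ has exactly $\occ(\ell)$ neighbors outside $B_x$, so its demand forces all its edges to clause vertices to be blocked. A clause vertex has capacity $2$, so every clause contains a true literal.

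Conversely, take a satisfying assignment. Let $L^+$ and $L^-$ be the sets of true and false literals, and let $H=\bigcup_xH_x$. For $2\leq j\leq k$, let $\Phi_j$ be the set of all $a_{x,j}$, and let $\Gamma_j$ be the set of all $b_{x,j}$. Put $\Phi=\bigcup_j\Phi_j$ and $\Gamma=\bigcup_j\Gamma_j$. Consider the following votes, where the order inside each set is arbitrary:
\begin{align*}
\text{vote }1:&\quad L^-\succ\Phi\succ H\succ L^+\succ\Gamma\succ K,\\
\text{vote }j\geq2:&\quad L^+\succ K\succ L^-\succ\Phi\setminus\Phi_j\succ\Gamma_j\succ\Phi_j\succ\Gamma\setminus\Gamma_j\succ H.
\end{align*}
Vote $1$ blocks exactly the edges between $L^+$ and $H$. Vote $j\geq2$ blocks exactly the edges between $L^-$ and $K$ and the edges $a_{x,j}b_{x,j}$. Since $k\geq2$, there is at least one vote of the second kind.

Thus a true literal $\ell$ of the variable $x$ has $|H_x|\geq\occ(\ell)$ blocked edges, and a false literal $\ell$ has $\occ(\ell)$. Each vertex of $\Phi\cup\Gamma\cup H$ has exactly one. A clause vertex has one for each of its false literals, hence at most two. So~\eqref{eq:block} holds.
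\end{proof}

\subsection{Copeland Scores}\label{sec:scores}

We now turn the edges into contests that the manipulators can reverse only if they are unanimous. Additional candidates adjust the scores to the demands and capacities.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of $\block{k}$ and let $\nu=|A\cup B|$. The candidates are $A\cup B\cup W\cup\{p\}$, where $W$ consists of $2\nu+1$ new candidates. For each edge $uv$ with $u\in A$ and $v\in B$, set $D_S(v,u)=k-1$. Every other contest is \emph{fixed}: we choose its winner and give that candidate a margin of $k+1$, which $k$ votes can neither reverse nor cancel.

Choose the winners of the fixed contests inside $A\cup B$ arbitrarily, and let $f(z)$ be the number of these contests that $z$ wins. Define
\[
\lambda(u)=f(u)+\deg(u)-d(u)\quad(u\in A),
\qquad
\lambda(v)=f(v)+c(v)\quad(v\in B).
\]
Then $0\leq\lambda(z)\leq\nu-1$ for all $z\in A\cup B$. The remaining contests are fixed as follows.
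\begin{enumerate}
\item The candidate $p$ beats all of $W$ and loses to all of $A\cup B$.
\item The members of $W$ are arranged in a circle, and each beats the next $\nu$.
\item Each $z\in A\cup B$ beats $2\nu-\lambda(z)$ members of $W$ and loses to the others.
\end{enumerate}
All margins have the parity of $k-1$, so Lemma~\ref{lem:mcgarvey} produces $S$ in polynomial time. The number $n$ of its votes has the parity of $k-1$. Hence $n+k$ is odd, no contest ends in a tie, and $\alpha$ plays no role.

Let $Q$ be any ranked completion of size $k$, and consider an edge $uv$ with $u\in A$. If the edge is not blocked, then $D_Q(u,v)=k$, and $u$ beats $v$. If it is blocked, then $D_Q(u,v)\leq k-2$, and $v$ beats $u$. The score of $p$ is $2\nu+1$, and each member of $W$ has score at most $2\nu$. The scores of $u\in A$ and $v\in B$ are, respectively,
\begin{align*}
1+(2\nu-\lambda(u))+f(u)+\deg(u)-\bl(u)&=2\nu+1+d(u)-\bl(u),\\
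1+(2\nu-\lambda(v))+f(v)+\bl(v)&=2\nu+1+\bl(v)-c(v).
\end{align*}
So $p$ is a winner if and only if the restriction of $Q$ to $A\cup B$ satisfies~\eqref{eq:block}. Every profile over $A\cup B$ is such a restriction, and NP-hardness follows from Lemma~\ref{lem:block}.

For the unique-winner variant, let each $z\in A\cup B$ beat one member of $W$ fewer. The two displayed scores drop by $1$, and the members of $W$ still have score at most $2\nu$.
\end{proof}

The same instances show that the smallest coalition is hard to find.

\begin{corollary}\label{cor:opt}
It is NP-hard to decide whether $\opt_{1/2}=2$ or $\opt_{1/2}\geq3$.
\end{corollary}
\begin{proof}
Apply both reductions with $k=2$. It suffices to show that no completion of size $0$ or $1$ is successful. Let $v\in B_x$ for some variable $x$. It has three edges, each with margin $1$ in its favor. With at most one further vote, it earns at least $3/2$ points from these contests. Since $c(v)=1$, its score exceeds that of $p$.
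\end{proof}

\section{Computing Small Coalitions}\label{sec:approx}

We next ask how close an efficient algorithm can get to the smallest successful coalition.

\begin{theorem}\label{thm:approx}
Under Copeland$^{1/2}$, a successful ranked completion of size at most
\[
\opt_{1/2}+4\lgm+2
\]
can be computed in polynomial time. The same holds in the unique-winner variant.
\end{theorem}

The algorithm solves the problem for pairwise completions and then converts the solution into rankings. The conversion is described by the following theorem, which does not refer to $p$.

\begin{theorem}\label{thm:convert}
Given $S$ and a pairwise completion $X$ of size $k\geq1$, one can compute, in time polynomial in $n$, $m$, and $k$, a ranked completion $Q$ of size $k+4\lgm+2$ such that
\[
\net(D_S+D_Q,u)=\net(D_S+X,u)\qquad\text{for all }u\in C.
\]
\end{theorem}

Reproducing the result of every contest can take $\Omega(m/\log m)$ votes, even when $S$ is empty and $k=1$~\cite{Ste59}. We therefore first replace $X$ by a canonical completion with the same scores. Section~\ref{sec:flow} reduces the task to realizing a single tournament matrix, and Section~\ref{sec:orient} chooses that matrix so that few votes realize it. Section~\ref{sec:assemble} combines the two steps.

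\subsection{Pairwise Completions}\label{sec:flow}

Fix $S$ and $k\geq1$. A pairwise completion $X$ is described by numbers $x_{uv}\in\{0,\dots,k\}$ for $u<v$, through $X(v,u)=2x_{uv}-k$. Thus $x_{uv}$ counts the missing voters who prefer $v$ to $u$. The contest of $u$ and $v$ contributes
\[
g_{uv}(x_{uv})=\sgn\bigl(D_S(v,u)+2x_{uv}-k\bigr)
\]
to the net score of $v$, and the negative of this value to that of $u$. Each function $g_{uv}$ is nondecreasing on the integers. All jumps of these functions have the same height $\eta$, where $\eta=2$ if $n+k$ is odd and $\eta=1$ if $n+k$ is even.

Build a directed multigraph on $C$ as follows. For each $u<v$ and each $j\in\{1,\dots,k\}$ with $g_{uv}(j)>g_{uv}(j-1)$, add an arc from $u$ to $v$ with \emph{label} $j$. For a set $F$ of arcs, let $\exc_F(u)$ be the number of arcs of $F$ that enter $u$ minus the number that leave $u$. Let $F_X$ contain, for each $u<v$, the arcs from $u$ to $v$ whose label is at most $x_{uv}$. If $\beta(u)$ denotes the net score of $u$ when all the numbers $x_{uv}$ are zero, then
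\begin{equation}\label{eq:flow}
\net(D_S+X,u)=\beta(u)+\eta\cdot\exc_{F_X}(u).
\end{equation}
Moreover, every arc set $F$ has the same excesses as $F_X$ for some $X$. Indeed, if $F$ contains $i$ arcs from $u$ to $v$, let $x_{uv}$ be the $i$-th smallest label of an arc from $u$ to $v$, or $0$ if $i=0$.

The first lemma is known for irrational voters~\cite{FHS10}. We include the short argument in our notation.

\begin{lemma}\label{lem:pairwise}
Under Copeland$^{1/2}$, one can find a successful pairwise completion of size $k$, or decide that none exists, in time polynomial in $n$, $m$, and $k$. The same holds in the unique-winner variant.
\end{lemma}
\begin{proof}
Rename the candidates so that $p=1$. Setting $x_{1v}=0$ for all $v$ does not lower the score of $p$ and does not raise any other score. We may therefore discard the arcs at $p$, and the net score of $p$ is $\beta(p)$. By~\eqref{eq:flow}, we need a set $F$ of the remaining arcs with
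\[
\exc_F(u)\leq\bigl\lfloor(\beta(p)-\beta(u))/\eta\bigr\rfloor\qquad\text{for all }u\neq p.
\]
For a unique winner, replace $\beta(p)$ by $\beta(p)-1$. This is an integral flow problem with unit capacities, and it is solvable in polynomial time~\cite{AMO93}.
\end{proof}

Our first canonical choice is a flow of minimum cost. Its dual solution gives rankings that are correct up to one vote in each contest.

\begin{lemma}\label{lem:potential}
Given $S$ and a pairwise completion $X$ of size $k\geq1$, one can compute, in time polynomial in $n$, $m$, and $k$, a profile $R$ of $k+1$ votes and a tournament matrix $T_0$ such that $D_S+D_R+T_0$ and $D_S+X$ give the same net scores.
\end{lemma}
\begin{proof}
Among the arc sets with the same excesses as $F_X$, compute a set $F$ whose sum of labels is minimum. This is a minimum-cost flow problem. Form the residual graph: an arc outside $F$ keeps its direction and has its label as its length, and an arc of $F$ is reversed and has the negative of its label as its length.

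The residual graph has no negative cycle, since exchanging the arcs along such a cycle would keep the excesses and lower the sum of labels. Add a source with an arc of length $0$ to every vertex, and let $\pi(u)$ be the distance from the source to $u$. The values $\pi(u)$ are integers. For every arc $e$ from $u$ to $v$ with label $j$, they satisfy
\begin{equation}\label{eq:slack}
e\in F\ \Longrightarrow\ \pi(v)-\pi(u)\geq j,
\qquad
e\notin F\ \Longrightarrow\ \pi(v)-\pi(u)\leq j.
\end{equation}

For $u<v$, let $y_{uv}=\min\{k,\max\{0,\pi(v)-\pi(u)\}\}$. All labels lie in $\{1,\dots,k\}$. So by~\eqref{eq:slack}, an arc from $u$ to $v$ is in $F$ if its label is below $y_{uv}$, and it is outside $F$ if its label is above $y_{uv}$. Put $x'_{uv}=y_{uv}-1$ if there is an arc from $u$ to $v$ with label $y_{uv}$ that is outside $F$. Put $x'_{uv}=y_{uv}$ otherwise. These numbers describe a pairwise completion $X'$ with $F_{X'}=F$. By~\eqref{eq:flow}, $X'$ and $X$ give the same net scores.

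For $i=0,\dots,k-1$, let vote $i$ rank the candidates by decreasing value of $\lfloor(\pi(u)+i)/k\rfloor$. Among candidates with equal values, the smaller candidate comes first. Fix $u<v$ and put $\delta=\pi(v)-\pi(u)$. Vote $i$ ranks $v$ above $u$ if and only if the interval $(\pi(u)+i,\,\pi(v)+i]$ contains a multiple of $k$. This holds for no $i$ if $\delta\leq0$, for exactly $\delta$ values of $i$ if $0<\delta<k$, and for all $i$ if $\delta\geq k$. Hence exactly $y_{uv}$ of these votes rank $v$ above $u$.

Let $R$ consist of these $k$ votes and the vote $1\succ2\succ\dots\succ m$. Then $D_R(v,u)=2y_{uv}-k-1$ for $u<v$. Set $T_0(v,u)=1$ if $x'_{uv}=y_{uv}$, and $T_0(v,u)=-1$ otherwise. Then $D_R+T_0=X'$.
\end{proof}

\subsection{A Canonical Orientation}\label{sec:orient}

We start with a family of matrices that two votes can realize. Let $I$ and $J$ be disjoint sets of candidates, and let $h\colon I\cup J\to\mathbb Z$. The \emph{staircase} $(I,J,h)$ consists of the pairs $(u,v)\in I\times J$ with $h(v)>h(u)$. Its \emph{support} is $I\cup J$.

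\begin{lemma}\label{lem:stair}
For any collection of staircases with pairwise disjoint supports, there are two votes whose margin of $v$ over $u$ is $2$ for every pair $(u,v)$ of these staircases, and whose margin is $0$ in all other contests.
\end{lemma}
\begin{proof}
For one staircase, order the support in two ways. The first order lists it by decreasing value of $h$, with members of $I$ first among equal values. The second order places $J$ above $I$ and reverses the first order inside $I$ and inside $J$. Contests inside $I$ and inside $J$ cancel. For $u\in I$ and $v\in J$, the second order always prefers $v$, and the first prefers $v$ exactly when $h(v)>h(u)$.

For a collection, treat each support as one segment, and treat each remaining candidate as a segment of its own. The first vote lists the segments in some sequence, using their first orders. The second vote lists them in the opposite sequence, using their second orders. All contests between different segments cancel.
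\end{proof}

Reversing a directed cycle does not change any out-degree. The next lemma uses this exchange step to reach an orientation with a simple structure.

\begin{lemma}\label{lem:orient}
Let $G$ be a simple graph on $C$ with an orientation $O_0$. One can compute in polynomial time a profile $R'$ of $4\lgm+1$ votes with the following properties:
\begin{enumerate}
\item[(i)] $D_{R'}$ is a tournament matrix;
\item[(ii)] if each edge of $G$ is directed from the winner to the loser of its contest in $D_{R'}$, then every vertex has the same out-degree as in $O_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose the orientation, describe it by a rooted forest, and then read the votes off the forest.

\medskip\noindent\emph{The orientation.}
Write each edge as $(u,v)$ with $u<v$, and sort the edges lexicographically. Starting from $O_0$, process them in this order. If the current edge $(u,v)$ is directed $v\to u$, and the later edges contain a directed path from $u$ to $v$, reverse the resulting directed cycle. Let $O$ be the final orientation. It has the same out-degrees as $O_0$, and it satisfies the following property.
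\begin{quote}
$(\ast)$ In every directed cycle of $O$, the lexicographically first edge is directed from its smaller to its larger endpoint.
\end{quote}
To see this, let $e=(u,v)$ be directed $v\to u$ in $O$. An edge is never changed after it has been processed. So when $e$ was processed, the later edges contained no directed path from $u$ to $v$. Each subsequent step reverses a directed cycle of edges later than $e$, which preserves reachability along those edges. Thus there is no such path in $O$ either, and $e$ is not the first edge of a directed cycle.

\medskip\noindent\emph{The forest.}
We define a rooted forest and a linear order on a vertex set $U$ recursively, starting with $U=C$. List the strongly connected components of $O[U]$ so that all edges between components go from an earlier component to a later one. In each component $Y$, make the smallest vertex $r$ a root, and apply the construction to $Y\setminus\{r\}$. The roots obtained there become the children of $r$. The order on $U$ lists the components one after the other. Inside $Y$, it begins with $r$ and continues with the order obtained for $Y\setminus\{r\}$.

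Let $\sigma$ be the resulting order on $C$. Let $Y(u)$ consist of $u$ and all its descendants. The construction gives three properties.
\begin{enumerate}
\item[(a)] Each $Y(u)$ is strongly connected in $O$, and $u$ is its smallest vertex.
\item[(b)] Each vertex precedes its descendants in $\sigma$.
\item[(c)] If neither endpoint of an edge is an ancestor of the other, then $O$ directs the edge from the earlier to the later endpoint in $\sigma$.
\end{enumerate}
For (c), consider the stage of the recursion at which the endpoints first lie in different components.

Now let $r$ be a child of $u$, and suppose that $u\to w$ and $w'\to u$ are edges of $O$ with $w,w'\in Y(r)$. By (a), there is a directed path from $w$ to $w'$ inside $Y(r)$. Together with the two edges, it forms a directed cycle whose smallest vertex is $u$. The first edge of this cycle joins $u$ to $\min\{w,w'\}$, so $(\ast)$ implies $w<w'$. In other words, within $Y(r)$, all out-neighbors of $u$ are smaller than all in-neighbors of $u$.

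Let $t(u,r)$ be the largest out-neighbor of $u$ in $Y(r)$, or $0$ if there is none. Call a pair $(u,v)$ \emph{inverted} if $v\in Y(r)$ for a child $r$ of $u$ and $v>t(u,r)$. This definition applies whether or not $u$ and $v$ are adjacent in $G$. Let $T$ be the tournament matrix in which $v$ beats $u$ for each inverted pair $(u,v)$, and in which all other contests are won by the candidate that comes earlier in $\sigma$. By (b), (c), and the previous paragraph, $T$ agrees with $O$ on every edge of $G$. It remains to find $R'$ with $D_{R'}=T$.

\medskip\noindent\emph{The votes.}
We use a centroid decomposition. The \emph{pieces} of level $0$ are the trees of the forest. In each piece $Z$ with at least two vertices, choose a \emph{centroid} $z$, that is, a vertex whose removal leaves components of at most $|Z|/2$ vertices each. These components are pieces of the next level. The pieces of one level are disjoint, and a piece of level $i$ has at most $m/2^i$ vertices. So pieces with at least two vertices occur only on the levels $0,\dots,\lgm-1$.

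Assign each inverted pair $(u,v)$ to the last piece that contains both $u$ and $v$. Pieces are connected. Hence an inverted pair is assigned to $Z$ if and only if it lies in $Z$ and the tree path from $u$ to $v$, endpoints included, contains the centroid $z$ of $Z$. The pairs assigned to $Z$ are of two kinds.
\begin{enumerate}
\item \emph{The vertex $u$ is a proper ancestor of $z$.} Let $I$ be the set of proper ancestors of $z$ in $Z$, and let $J=Z\cap Y(z)$. For $u\in I$, let $r_u$ be the child of $u$ on the path to $z$. Then $J\subseteq Y(r_u)$, so a pair $(u,v)\in I\times J$ is inverted exactly when $v>t(u,r_u)$. These pairs form the staircase with $h(u)=t(u,r_u)$ on $I$ and $h(v)=v$ on $J$.
\item \emph{The vertex $u$ equals $z$.} Let $I=\{z\}$, and let $J$ be the set of $v\in Z$ for which $(z,v)$ is inverted. These pairs form the staircase with $h=0$ on $I$ and $h=1$ on $J$.
\end{enumerate}
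For a fixed level and a fixed kind, these staircases have disjoint supports, so Lemma~\ref{lem:stair} gives two votes for them. (For an empty collection, it gives two opposite votes.) Let $R'$ consist of these $4\lgm$ votes and the vote $\sigma$.

Each inverted pair $(u,v)$ lies in exactly one of the staircases, so $D_{R'}(v,u)=2-1=1$. In every other contest, only $\sigma$ contributes. Therefore $D_{R'}=T$. All steps take polynomial time.
\end{proof}

\subsection{Ranked Completions}\label{sec:assemble}

We can now prove the two theorems from the beginning of this section.

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
Compute $R$ and $T_0$ by Lemma~\ref{lem:potential}, and put $M=D_S+D_R$. Let $G$ be the graph on $C$ whose edges are the pairs $\{u,v\}$ with
\[
\sgn\bigl(M(u,v)+1\bigr)\neq\sgn\bigl(M(u,v)-1\bigr).
\]
All off-diagonal entries of $M$ have the parity of $n+k+1$. So on every edge of $G$ the two signs differ by the same amount $\eta$, in either order of the endpoints.

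Let $T$ be any tournament matrix, and consider the net score of $u$ in $M+T$. If $\{u,v\}$ is not an edge of $G$, its contribution does not depend on $T$. If it is an edge, it contributes $\eta$ more when $T(u,v)=1$ than when $T(u,v)=-1$. Hence $\net(M+T,u)$ depends on $T$ only through the out-degree of $u$ in the orientation that $T$ induces on $G$.

Apply Lemma~\ref{lem:orient} to the orientation that $T_0$ induces on $G$, and obtain $R'$. Then $M+D_{R'}$ gives the same net scores as $M+T_0$, and thus the same as $D_S+X$. The votes of $R$ and $R'$ together form a profile $Q$ of size $(k+1)+(4\lgm+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If $p$ already wins in $S$, return the empty profile. Otherwise, use Lemma~\ref{lem:pairwise} to find the smallest $k\in\{1,\dots,n+1\}$ for which a successful pairwise completion exists. Every ranked completion gives a pairwise completion, so $k\leq\opt_{1/2}$. Now apply Theorem~\ref{thm:convert}. All scores are preserved, so the resulting completion is successful. The argument is the same for unique winners.
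\end{proof}

When a tie is worth more than half a point, one additional voter lets the coalition avoid ties altogether. This extends the algorithm to all larger values of $\alpha$.

\begin{theorem}\label{thm:approxalpha}
For every rational $\alpha\in[1/2,1]$, a successful ranked completion of size at most $\opt_\alpha+4\lgm+3$ under Copeland$^\alpha$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
We first show that there is a successful pairwise completion of some size $k\leq\opt_\alpha+1$ with $n+k$ odd. Let $Q$ be a smallest successful ranked completion. If $n+\opt_\alpha$ is odd, take $D_Q$. Otherwise, all margins in the outcome of $Q$ are even. Let $w(u)$ and $\tau(u)$ be the numbers of wins and ties of $u$ in this outcome.

Choose a tournament matrix $T$ in which $p$ beats everyone. On the graph of tied pairs not involving $p$, let $T$ follow an orientation in which the in-degree and the out-degree of each vertex differ by at most one. Such an orientation is obtained by joining a new vertex to all vertices of odd degree and following an Euler tour in each component. The other entries of $T$ are arbitrary.

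Then $D_Q+T$ is a pairwise completion of size $\opt_\alpha+1$. Adding $T$ breaks all ties and changes no other contest. The new score of $p$ is $w(p)+\tau(p)$, and the new score of any $u\neq p$ is at most
\[
w(u)+\lceil\tau(u)/2\rceil
\leq\lceil w(u)+\alpha\tau(u)\rceil
\leq\lceil w(p)+\alpha\tau(p)\rceil
\leq w(p)+\tau(p).
\]
So $D_Q+T$ is successful.

When $n+k$ is odd, there are no ties, and the scores do not depend on $\alpha$. If $p$ does not already win in $S$, we can therefore use Lemma~\ref{lem:pairwise} to find the smallest $k\geq1$ with $n+k$ odd that admits a successful pairwise completion. We have shown that $k\leq\opt_\alpha+1$. Theorem~\ref{thm:convert} adds an even number of voters, so its outcome has no ties either, and it gives the same scores.
\end{proof}

\section{Discussion}\label{sec:discussion}

We examined Copeland manipulation by comparing two ways of completing the missing ballots. Requiring the completions to be rankings makes the problem NP-complete for every fixed coalition size above one. This holds for the standard rule, and it holds in elections without ties. On the other hand, passing to a canonical completion shows that the same requirement costs the coalition only logarithmically many voters when $\alpha\geq1/2$.

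Several questions remain. We do not know whether the logarithmic term is necessary, since Corollary~\ref{cor:opt} leaves room for an algorithm with constant additive error. A constant bound in Lemma~\ref{lem:orient} would give such an algorithm. We also have no guarantee for $\alpha<1/2$, where ties reduce the total score of the opponents of $p$ and the argument of Theorem~\ref{thm:approxalpha} fails. Finally, our reduction uses polynomially many known votes, and it would be interesting to decide whether a constant number is enough.

\end{document}
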